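# Involutive extensions of Braverman–Kazhdan operators over finite fields: existence and classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** Laumon and Letellier asked whether the Braverman–Kazhdan operator of a finite reductive group extends to an involutive operator on an equivariant embedding. They constructed such extensions, with a kernel $\phi(yx)$ on a monoid stack, for the symmetric squares of $SL_2$ and $PGL_2$. We show that an involutive extension always exists, and we classify the representations that admit one with a kernel $\phi(yx)$. New examples come from a Fourier inversion formula on odd-dimensional quadric cones. For the symmetric square of $GL_2$ in odd characteristic, which they left open, no split reductive monoid stack carries such a kernel.

## 1. Introduction

Let $k=\mathbb F_q$ have characteristic $p$, and fix a nontrivial additive character $\psi$. For $p$ odd, let $\eta$ be the quadratic character of $k^\times$, with $\eta(0)=0$. Functions are complex valued.

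Let $G$ be a connected reductive group over $k$, put $\Gamma=G(k)$, and let $\rho$ be an algebraic representation of the dual group, defined over $k$. Braverman and Kazhdan [BK] attach to $\rho$ an operator
$$\mathcal F_\rho h(y)=\sum_{x\in\Gamma}\phi_\rho(yx)h(x).$$
Laumon and Letellier [LL, §1.3] ask for an open $G\times G$-equivariant embedding $i:G\hookrightarrow\mathcal G$ into a stack, and an involutive operator $\mathcal F$ on functions on $\mathcal G(k)$, with $i^*\mathcal Fi_!=\mathcal F_\rho$. *Involutive* means that
$$\mathcal F^2h(x)=C\,h(zx)$$
for a constant $C\neq0$ and some $z\in Z(G)(k)$.

### Previous results

The classical example is $GL_n\subset \mathrm{Mat}_n$ with the standard representation; see [Ko] and, for recent work, [Z]. The main theorem of [LL] treats $SL_2$ and $PGL_2$ with the symmetric square. That paper also treats tori, $PGL_n$ with the standard representation, and $(GL_2,\mathrm{Sym}^2)$ for $p=2$. For $(GL_2,\mathrm{Sym}^2)$ with $p$ odd, it constructs a candidate and finds that it is not involutive.

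The main theorem of [LL] rests on Fourier inversion for scaling-invariant functions on the isotropic cone of an odd-dimensional quadratic space. Slipper [S] later proved inversion for split even-dimensional quadratic spaces, for functions with zero scaling average. For related work over local fields see [KM, LN]. I know of no earlier answer for general $(G,\rho)$, and no earlier non-existence theorem.

### Results

**Theorem A.** *The question has a positive answer for every $(G,\rho)$ and every $q$. One can take $\mathcal G=G\times[\mathbb A^1/\mathbb G_m]^{\dim\rho}$, with an operator that is unitary up to a scalar and exchanges the two actions of $\Gamma$.*

The proof is a short dilation argument. The transforms of [LL] have much more structure, which we now isolate.

A *monoid stack* for $G$ is a quotient $\mathcal G=[M/K]$. Here $M$ is a geometrically integral affine algebraic monoid over $k$, not necessarily normal, with reductive unit group $\tilde G$, and $K\subset\tilde G$ is a central subgroup scheme with $\tilde G/K=G$. It is *split* if $\tilde G$ is split.

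The isomorphism classes of $\mathcal G(k)$ form a finite monoid $S$ with unit group $\Gamma$. Give $x\in S$ the mass $w(x)=1/|\mathrm{Aut}(x)|$. A *multiplicative extension* of $\mathcal F_\rho$ is a function $\phi$ on $S$, equal to $\phi_\rho$ on $\Gamma$, such that
$$\mathcal F_\phi h(y)=\sum_{x\in S}w(x)\phi(yx)h(x)$$
is involutive. All the solutions in [LL] have this form (for $p=2$, up to a Frobenius isogeny).

Let $T$ be a maximal torus, split if $G$ is, and let $W$ be the Weyl group. The weights of $\rho$ form a multiset $\Lambda$ in $X_*(T)$.

Call a $W$-orbit $\{\lambda_1,\dots,\lambda_n\}\subset X_*(T)$ a *block of type $(n,d)$* in either of two cases:

- $(n,d)=(1,1)$, so that $\lambda_1$ is central.
- $n\ge2$, $d\ge1$, and the root system has an irreducible component $\{\alpha_{ij}\}$ of type $A_{n-1}$ with $\langle\alpha_{ij},\lambda_l\rangle=d(\delta_{il}-\delta_{jl})$, all other roots being orthogonal to the $\lambda_l$. Then $\lambda_i-\lambda_j=d\alpha_{ij}^\vee$.

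A *block system* is a finite family of blocks in which each component is used at most once. A block is *linear* if $d=p^r$ with $r\geq0$. It is *quadratic* if $p$ is odd and $(n,d)=(2,2p^r)$. A quadratic block has the form $\{\mu\pm p^r\alpha^\vee\}$, and we call the central cocharacter $\mu$ its *midpoint*.

Say that $\rho$ is *$q$-admissible* if $\Lambda$ is a block system in which every block is either linear, or quadratic with $\mu(k^\times)$ of odd order.

**Theorem B (main theorem).** *Let $G$ be split.*

1. *If $\rho$ is $q$-admissible, then $\mathcal F_\rho$ has a multiplicative extension on a split monoid stack. The stack and kernel are explicit, and the transform is unitary up to a scalar.*
2. *Suppose $|\langle\alpha,\lambda\rangle|<q-1$ for all roots $\alpha$ and all $\lambda\in\Lambda$. If $\mathcal F_\rho$ has a multiplicative extension on some split monoid stack, then $\rho$ is $q$-admissible.*
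3. *A monoid stack carries at most one multiplicative extension of $\mathcal F_\rho$.*

The main theorem of [LL] is the case $\Lambda=\{\alpha^\vee,-\alpha^\vee,0\}$ of part 1. The new analytic ingredient is the next theorem, whose scaling-invariant case is the inversion formula of [LL, §3.4]. For $p$ odd, put
$$J(t)=\sum_{r\in k,\ r^2=t}\psi(r).$$

**Theorem C.** *Let $Q$ be a nondegenerate quadratic form in $2l+1$ variables, with polar form $B$. For functions on the cone $Q=0$, put*
$$\mathcal Jh(v')=\sum_{Q(v)=0}J(B(v',v))h(v).$$
*Then $\mathcal J^2h=q^{2l}h$ whenever $h$ has zero $\eta$-component under scaling.*

**Corollary D.**

1. *For every odd $q$, the pair $(GL_2,\mathrm{Sym}^2)$ has no multiplicative extension on any split monoid stack.*
2. *Let $q>n+1$ be odd. The pair $(GL_2,\mathrm{Sym}^n\otimes\det^j)$ has a multiplicative extension on a split monoid stack if and only if $n\le1$, or $n=2$ and $(q-1)/\gcd(q-1,j+1)$ is odd.*
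3. *Let $G$ and $q$ be arbitrary. Some monoid stack over $k$, split or not, carries a multiplicative extension over every finite extension of $k$ if and only if $\Lambda$ is a block system whose blocks are linear, or quadratic with midpoint $0$.*

For example, $\mathrm{Sym}^2\otimes\det$ has a multiplicative extension on a split monoid stack when $q\equiv3\pmod 4$, and has none when $q\equiv1\pmod4$.

## 2. Gamma factors and Theorem A

Let $\pi$ be an irreducible constituent of a Deligne–Lusztig character $R_{T'}^G(\theta)$ [DL]. View $\Lambda$ in $X_*(T')$ and split it into Frobenius orbits $O$. Choose $\lambda\in O$, let $k_O/k$ have degree $|O|$, and put $\theta_O(u)=\theta(N_{k_O/k}\lambda(u))$. Define
$$\gamma(\pi)=\prod_O\Big(-\sum_{u\in k_O^\times}\theta_O(u)\psi(\mathrm{Tr}\,u)\Big),\qquad m(\pi)=\sum_{O:\ \theta_O=1}|O|.$$

By Kondo's formula [Ko], $\gamma(\pi)$ is a fixed multiple of the standard gamma factor of $GL_{|\Lambda|}$ at $\mathrm{diag}(\lambda(s))_{\lambda\in\Lambda}$, where $s$ is the semisimple parameter of $\pi$. So $\gamma$ depends only on the geometric Lusztig series. It is the gamma function of [LL] divided by their constant $c_G$, which we omit. The definition applies to any multiset stable under $W$ and Frobenius.

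The class function $\phi_\rho=\phi_\Lambda$ is defined by $\sum_g\phi_\Lambda(g)\pi(g)=\gamma(\pi)\,\mathrm{Id}$. Thus $\mathcal F_\rho h(y)=\gamma(\pi)h(y^{-1})$ for a matrix coefficient $h$ of $\pi$. The elementary properties of Gauss sums give
$$|\gamma(\pi)|^2=q^{|\Lambda|-m(\pi)},\qquad \gamma(\pi)\gamma(\pi^*)=\omega_\pi(z_\Lambda)\,q^{|\Lambda|-m(\pi)},\tag{1}$$
where $z_\Lambda=\prod_{\lambda\in\Lambda}\lambda(-1)$ and $\omega_\pi$ is the central character.

**Proof of Theorem A.** The argument is in the spirit of Halmos's unitary dilation [H]. Functions on $[\mathbb A^1/\mathbb G_m](k)$ are the $k^\times$-invariant functions on $k$. On them put $Du(y)=-\sum_x\psi(xy)u(x)$. Then $D^2=q$, the operator $q^{-1/2}D$ is unitary, and $D1_{k^\times}$ equals $1$ on $k^\times$.

Let $D_j$ act on the $j$-th factor. For a matrix coefficient $h$ of $\pi$, set
$$\mathcal F(h\otimes u)=\mathcal F_\rho h\otimes D_1\cdots D_{m(\pi)}u.$$
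Then $i^*\mathcal Fi_!=\mathcal F_\rho$, and $\mathcal F$ exchanges the two actions of $\Gamma$ because $\mathcal F_\rho$ does. By (1) and $m(\pi)=m(\pi^*)$, the operator $q^{-|\Lambda|/2}\mathcal F$ is unitary and its square is translation by $z_\Lambda$. ∎

## 3. Quadric cones

**Proof of Theorem C.** Write $g(\omega)=\sum_{u\ne0}\omega(u)\psi(u)$. Fourier inversion on $k$ and completing the square give Salié's expansion
$$J(t)=\sum_{s\ne0}c(s)\psi(st),\qquad c(s)=\frac1q\sum_r\psi(r-sr^2)=\frac{\eta(-s)g(\eta)}{q}\,\psi\Big(\frac1{4s}\Big).$$
Hence
$$\hat c(\omega):=\sum_{s\neq0} c(s)\omega(s)=q^{-1}\eta(-1)g(\eta)\,\omega(4)^{-1}g(\eta\omega^{-1}).$$
In particular $\hat c(\omega)\hat c(\omega^{-1})=\omega(-1)$ for $\omega\ne\eta$.

By [LL, §3.4], there is a sign $\varepsilon$, depending only on $Q$, such that
$$\sum_{Q(v')=0}\psi(B(u,v'))=q^{2l}\delta_0(u)+\varepsilon q^l\eta(Q(u)).$$
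For isotropic $v,v''$ we have $Q(sv+tv'')=stB(v,v'')$. Therefore
$$\mathcal J^2h(v'')=\sum_{s,t\ne0}c(s)c(t)\Big(q^{2l}h(-tv''/s)+\varepsilon q^l\sum_{Q(v)=0}\eta(stB(v,v''))h(v)\Big).$$
We may assume $h(av)=\omega(a)h(v)$ with $\omega\neq\eta$. The inner sum vanishes, by rescaling $v$. What remains is $q^{2l}\omega(-1)\hat c(\omega)\hat c(\omega^{-1})h(v'')=q^{2l}h(v'')$. ∎

The kernel is real and symmetric, so $q^{-l}\mathcal J$ is unitary on this space of functions.

Now consider the monoids
$$N_{n,d}=\{(x,a)\in\mathrm{Mat}_n\times\mathbb A^1:\det x=a^d\}.$$
They are normal, being hypersurfaces that are regular in codimension one. The unit group is $H_{n,d}=SL_n\rtimes\mathbb G_m$. Its cocharacters
$$\epsilon_i(u)=(\mathrm{diag}(1,\dots,u^d,\dots,1),u),$$
with $u^d$ in position $i$, form a block of type $(n,d)$.

**Lemma 1.** *Let $p$ be odd, and put $\phi(x,a)=J(\mathrm{tr}\,x+2a)$ on $N_{2,2}(k)$. Then $\mathcal F_\phi^2=q^4$ on functions with zero $\eta$-component. On $H_{2,2}(k)$,*
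$$q\,\phi_{\{\epsilon_1,\epsilon_2\}}(x,a)=\phi(x,a)+q\,\eta(-a)\,1_{x=-aI}.\tag{2}$$
*Consequently $\phi$ acts by $q\gamma(\pi)$ on each irreducible $\pi$ on which the scalars $(tI,t)$ do not act by $\eta$.*

*Proof.* The monoid is the cone of $Q=\det x-a^2$. The map $\varsigma(y,b)=(y^{\mathrm{adj}},-b)$ is an isometric involution, and $B(\varsigma(y,b),(x,a))=\mathrm{tr}(yx)+2ab$. So $\mathcal F_\phi=\varsigma^*\mathcal J$ and $\mathcal F_\phi^2=\mathcal J^2$.

Let $T_+$ and $T_-$ be the split and nonsplit maximal tori. For a Weyl-invariant function $\varphi$ on $T_\pm(k)$, the value of $R_{T_\pm}\varphi$ at $g$ is:

- $(1\pm q)\varphi(g)$ if $g$ is central;
- $\varphi(g_s)$ if the semisimple part $g_s$ is central and $g\ne g_s$;
- $2\varphi(t)$ if $g$ is conjugate to a regular $t\in T_\pm(k)$;
- zero otherwise.

In particular $2q\delta_1=R_{T_+}\delta_1-R_{T_-}\delta_1$. Convolving with $\phi_{\{\epsilon_1,\epsilon_2\}}$ and using the definition of $\gamma$ gives, as in [LL2],
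$$2q\,\phi_{\{\epsilon_1,\epsilon_2\}}=R_{T_+}\varphi_++R_{T_-}\varphi_-.$$
Here, if $x$ has eigenvalues $x_1,x_2$, then $\varphi_\pm(x,a)$ is the sum of $\psi(u+v)$ over the solutions of
$$u^2=x_1,\qquad v^2=x_2,\qquad uv=a,$$
with $u,v\in k$ for $T_+$, and with $u\in\mathbb F_{q^2}$, $v=u^q$ for $T_-$.

Put $\beta=\mathrm{tr}\,x+2a$, so that $(x_i+a)^2=x_i\beta$. If $\beta\neq0$, the solutions correspond bijectively to the $r\in k$ with $r^2=\beta$, through $r=u+v$ and $(u,v)=(x_1+a,x_2+a)/r$. So $\varphi_\pm=J(\beta)$. If $\beta=0$, then $x_1=x_2=-a$ and $v=-u$, so $\varphi_\pm=1\pm\eta(-a)$. This proves (2).

The last term of (2) is $\eta$-homogeneous, which gives the final assertion. ∎

## 4. The construction

### The stack of a block system

Let $G$ be split and let $\mathcal I$ be a block system, with blocks $o$ of types $(n_o,d_o)$. Put $N=\prod_oN_{n_o,d_o}$, with unit group $H=\prod_oH_o$.

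For each block, combine the central isogeny from $SL_{n_o}$ onto the corresponding simple factor with $\epsilon_1\mapsto\lambda_1$. These two maps are compatible with the semidirect product, because $\epsilon_1$ and $\lambda_1$ have the same pairings with the roots. We obtain a homomorphism $H_o\to G$ sending each $\epsilon_i$ to $\lambda_i$. The images for different blocks commute, so we get $f:H\to G$ with central kernel and normal image.

Let $G'$ be generated by the radical of $G$ and the unused simple factors. Then $H\times G'\to G$ is surjective with central kernel $K$. Define the split monoid stack
$$\mathcal G_{\mathcal I}=[(N\times G')/K]\cong[(G\times N)/H].$$
Put $Z_0=\ker(H(k)\to\Gamma)$, $\Gamma_1=f(H(k))$ and $S_1=N(k)/Z_0$. By Lang's theorem for $H$, the finite monoid of $\mathcal G_{\mathcal I}$ is
$$S_{\mathcal I}=\coprod_{g\in\Gamma/\Gamma_1}gS_1,\qquad w(gx)=|\mathrm{Stab}_{Z_0}(x)|^{-1}.$$
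It is graded by the group $\Gamma/\Gamma_1$. Conjugation by $\Gamma$ acts on $S_1$ through $\prod_oPGL_{n_o}(k)$.

### Proof of Theorem B(1)

Take $\mathcal I=\Lambda$. Put $\psi_r(t)=\psi(t^{1/p^r})$, and let $J_r$ be $J$ formed with $\psi_r$. Define
$$\phi_o(x,a)=\begin{cases}\psi_r(\mathrm{tr}\,x)&\text{if $o$ is linear, } d_o=p^r,\\ J_r(\mathrm{tr}\,x+2a^{p^r})&\text{if $o$ is quadratic, } d_o=2p^r.\end{cases}$$
Put $\phi_N=\bigotimes_o\phi_o$, and set
$$\phi(x)=\sum_{\zeta\in Z_0}\phi_N(\zeta x)\quad\text{on }S_1,\qquad\phi=0\quad\text{off }S_1.\tag{3}$$

The map $(x,a)\mapsto(x,a^{p^r})$ identifies $N_{n,d}(k)$ with $N_{n,d/p^r}(k)$ and sends $\epsilon_i$ to $p^r\epsilon_i$. In the Gauss sums this replaces $\psi$ by $\psi_r$. Each factor is therefore either the classical transform on $\mathrm{Mat}_n(k)$ or the transform of Lemma 1.

For a quadratic block, the scalars map onto $\mu(k^\times)$. This group has odd order, so $Z_0$ contains a nonsquare scalar of that block. Hence $Z_0$-invariant functions have zero $\eta$-component in that variable. It follows that $\mathcal F_{\phi_N}$ is involutive, and unitary up to a scalar, on $Z_0$-invariant functions. These are exactly the functions on $S_1$.

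The operator $\mathcal F_\phi$ exchanges functions on $S_1g^{-1}$ and functions on $gS_1$. For $x,y\in S_1$,
$$\phi(gy\cdot xg^{-1})=\phi(yx),\qquad \phi(xg^{-1}\cdot gy)=\phi(xy).$$
So in both directions it is $\mathcal F_{\phi_N}$. Thus $\mathcal F_\phi$ is involutive and unitary up to a scalar.

Finally, let $\pi$ be an irreducible representation of $\Gamma$. Then
$$\sum_{g\in\Gamma}\phi(g)\pi(g)=\sum_{h\in H(k)}\phi_N(h)\pi(f(h)).$$
By Kondo's formula and Lemma 1, this operator acts on a constituent $\boxtimes_o\pi_o$ of $\pi\circ f$ by $c\prod_o\gamma(\pi_o)$, with $c\ne0$ independent of $\pi$. Pullback along $f$ takes the series of $(T',\theta)$ to the series of $(f^{-1}T',\theta\circ f)$ [LL2, §§3.5–3.6]. Hence $\prod_o\gamma(\pi_o)=\gamma(\pi)$, and $c^{-1}\phi$ is the required extension. ∎

**Remarks.** Since $\sum_{s\ne0}J(st)=\sum_{s\ne0}\psi(st)$, formula (3) gives the kernels of [LL] for $SL_2$ and $PGL_2$.

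For $(GL_2,\mathrm{Sym}^2)$, the stack $\mathcal G_\Lambda$ is the one in [LL, §4]. The same proof shows that (3) gives an involutive extension on the sum of all central-character components other than $\eta$.

## 5. Two consequences of involutivity

From now on, $\phi$ is a multiplicative extension on a monoid stack, $S$ is the finite monoid of that stack, and $\mathcal F=\mathcal F_\phi$. We use the inner product $\langle h,h'\rangle=\sum_x w(x)h(x)\overline{h'(x)}$. For $a\in S$ define
$$R_ah(y)=h(ya),\qquad L_ah(y)=w(y)^{-1}\sum_{ax=y}w(x)h(x).$$
Any transform with a kernel of the form $\phi(yx)$ satisfies $\mathcal FL_a=R_a\mathcal F$. The inverse of $\mathcal F$ is also such a transform, with kernel $C^{-1}\phi(z^{-1}yx)$. Therefore
$$\mathcal FL_a=R_a\mathcal F,\qquad \mathcal FR_a=L_a\mathcal F.\tag{4}$$

**Lemma 2 (gluing).** *Let $e,e'\in S$ be idempotents. If $u\in Se$ and $v\in e'S$ satisfy $e'u=ve$, then some $y\in S$ satisfies $ye=u$ and $e'y=v$.*

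*Proof.* The operator $R_{e'}L_e$ has rank $|eS\cap Se'|=|eSe'|$. By (4), so does $L_{e'}R_e$. The rank of the latter is the rank of the matrix
$$n(v,u)=\sum_{y:\ e'y=v,\ ye=u}w(y)\qquad(v\in e'S,\ u\in Se).$$
This matrix has no zero row or column. It is block diagonal, with one diagonal block for each value of $ve=e'u$ in $e'Se$. Hence $|eSe'|\geq|e'Se|$.

Exchanging $e$ and $e'$ gives equality, so every diagonal block has rank one. A rank-one matrix with no zero row or column has no zero entry. ∎

Call a function on $S$ *harmonic* if $L_a$ kills it for every nonunit $a$. For $\mathrm{Mat}_n(k)$, these functions form the complement to the ideal of singular matrices studied by Kovács [Kv].

**Lemma 3.** *Every function $h$ on $\Gamma$ has a unique harmonic extension $h^\sharp$, and $\phi=\phi_\rho^\sharp$. If $h$ is a matrix coefficient of an irreducible $\pi$, then $\|h^\sharp\|^2=\kappa(\pi)\|h\|^2$, where*
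$$\kappa(\pi)=|C|\,q^{-|\Lambda|}\,q^{m(\pi)}.\tag{5}$$

*Proof.* The common kernel of the $R_a$, over all nonunits $a$, is the space of functions supported on $\Gamma$. By (4), $\mathcal F$ maps this space onto the harmonic functions. Following $\mathcal F$ by restriction to $\Gamma$ gives $\mathcal F_\rho$, which is invertible by (1). So restriction is a bijection from harmonic functions to functions on $\Gamma$, and $\mathcal Fh=(\mathcal F_\rho h)^\sharp$. Taking $h=\delta_1$ gives $\phi=\phi_\rho^\sharp$.

The map $\sharp$ commutes with $\Gamma\times\Gamma$ and with complex conjugation. By Schur's lemma, $\sharp^*\sharp$ is a positive scalar $\kappa(\pi)$ on the matrix coefficients of $\pi$. For the character $\chi_\pi$ we get
$$C\chi_\pi(z)=\mathcal F^2\chi_\pi(1)=\gamma(\pi)\langle\phi_\rho^\sharp,\chi_\pi^\sharp\rangle=\gamma(\pi)\kappa(\pi)\gamma(\pi^*)\chi_\pi(1).$$
Take absolute values and use (1). ∎

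This proves Theorem B(3). Applied to the classical transform on $\mathrm{Mat}_n(k)$, the lemma gives
$$\kappa(\Pi)=q^{m(\Pi)}\tag{6}$$
for irreducible representations $\Pi$ of $GL_n(k)$, where $m$ refers to the standard representation.

We will use Lemma 2 to determine $S$, compute $\kappa$ from $S$, and compare the result with (5).

## 6. The structure of the monoid

Assume now that $[M/K]$ is split. Embed $K$ in a split torus $Z$ and replace $(M,K)$ by $((M\times Z)/K,Z)$. This does not change the stack. So we may assume that $K$ is a split torus, and then $S=M(k)/K(k)$. Let $\tilde T\subset \tilde G$ be the preimage of $T$.

We use the following standard facts on reductive monoids; see [P], [R, Chapters 3–5] and [BrK, §6.2].

**(M1)** The cocharacters of $\tilde T$ having a limit in $M$ at $0$ span a $W$-stable, strictly convex, rational polyhedral cone $\sigma$. Each face $\tau$ gives an idempotent $e_\tau$, the limit of the cocharacters in its relative interior. These idempotents lie in distinct $\tilde T$-orbits, and $e_\tau e_{\tau'}=e_{\tau\vee\tau'}$. Every $\tilde G\times\tilde G$-orbit contains some $e_\tau$. Moreover $e_{\tau'}\in Me_\tau M$ if and only if $\tau'$ contains a $W$-conjugate of $\tau$.

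**(M2)** Let $\nu$ be the sum of the primitive generators of the rays of $\tau$. Its centralizer $L(\tau)$ is the centralizer of $e_\tau$. Let $U_\tau$ and $U'_\tau$ be the unipotent groups whose roots are negative, respectively positive, on $\nu$. Then $ge_\tau=e_\tau g'$ if and only if $g\in U_\tau l$ and $g'\in U'_\tau l'$, with $l,l'\in L(\tau)$ and $le_\tau=l'e_\tau$.

**(M3)** The normalization of $M$ is a monoid with the same unit group and cone. If $M$ is normal, then $\{l\in L(\tau):le_\tau=e_\tau\}$ is connected. It is generated by the subtorus $T_\tau$ spanned by $\tau$ and the root groups $U_\alpha$ with $\alpha^\vee\in\mathbb R\tau$.

**(M4)** (Renner's extension principle.) A homomorphism from the unit group of a normal reductive monoid to an affine monoid extends to the whole monoid if its restriction to a maximal torus extends to the closure of that torus.

For normal $M$, these facts and Lang's theorem give $S=\bigcup_\tau\Gamma e_\tau\Gamma$.

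**Lemma 4.** *The normalization map of $M$ is bijective on $k$-points.*

*Proof.* Its image in $S$ is the submonoid $S'=\bigcup_\tau\Gamma e_\tau\Gamma$. By (M2) and Lang's theorem for parabolic subgroups, every element of $S$ lies in some $\Gamma u\Gamma$, where $u$ belongs to one of the groups $(L(\tau)e_\tau)(k)$. Suppose $S'\ne S$. Choose such a $u\notin S'$ with $\tau$ minimal, and put $e=e_\tau$.

The constant function $\mathbf 1$ is fixed by all $R_a$, so $\mathcal F\mathbf 1$ is fixed by all $L_a$. The ideal $e_\sigma S$ is a group, so $\mathcal F\mathbf 1$ is a multiple of its indicator function. Since $uS=eS$, we get $R_u\mathcal F\mathbf 1=R_e\mathcal F\mathbf 1$, and hence $L_u\mathbf 1=L_e\mathbf 1$. Evaluate at $u$, noting that $ux=u$ is equivalent to $ex=e$:
$$\sum_{ex=e}w(x)=\sum_{ex=u}w(x).\tag{7}$$

Suppose $ex=u$. Then $x\notin S'$, so by (M1) and minimality $x$ lies in the geometric orbit of $e$. Thus $|Sx|=|Se|$. Since $Se\subset Sx$, it follows that $xe=x$. Therefore $x\mapsto xu^{-1}$ is a mass-preserving injection from $\{ex=u\}$ to $\{ex=e\}\setminus\{1\}$. This contradicts (7).

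So the $k$-points of each geometric orbit form a single $\tilde G(k)\times\tilde G(k)$-orbit. By Lang's theorem, the component group of the stabilizer of $e_\tau$ has just one Frobenius-conjugacy class. It therefore has no nontrivial Frobenius-fixed element. The rational stabilizer thus lies in the identity component, and is unchanged by normalization. ∎

We may now assume $M$ normal. Let $A_\tau$ be the image of $T_\tau(k)$ in $T(k)$, which is the stabilizer of $e_\tau\in S$ in $T(k)$. Then
$$w(e_\tau)=|A_\tau|\,(q-1)^{-\dim\tau}.\tag{8}$$
For a ray $i$ of $\sigma$, let $\nu_i$ be its primitive generator and $\bar\nu_i$ the image of $\nu_i$ in $X_*(T)$. Thus $A_i=\bar\nu_i(k^\times)$.

**Lemma 5.** *Let $i$ be a ray, and let $\tau\subset\tau'\subsetneq\tau\vee i$ be faces. Then $\tau'=\tau$ and $A_{\tau\vee i}=A_iA_\tau$.*

*Proof.* Let $t\in A_{\tau\vee i}$. Apply Lemma 2 with $e=u=e_i$, $e'=e_\tau$ and $v=te_{\tau'}$. We obtain $y$ with
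$$ye_i=e_i,\qquad e_\tau y=te_{\tau'}.$$

Suppose $y$ is not a unit. By (M1), $y\in\Gamma e_i\Gamma$. The inclusion $e_iS\subset yS$ is then an equality, so $e_iy=y$. Hence $te_{\tau'}=e_ie_\tau y=te_{\tau\vee i}$, contrary to (M1). So $y\in\Gamma$.

No coroot is proportional to $\nu_i$, because $\sigma$ is $W$-stable and strictly convex. By (M2) and (M3), $y=u_0a$ with $u_0\in U_i(k)$ and $a\in A_i$. In $M$ we therefore have $e_\tau u_0=\tilde te_{\tau'}$ for a lift $\tilde t$ of $ta^{-1}$.

Conjugate this equation by $\nu_i(s)$ and let $s\to\infty$. The result is $e_\tau=\tilde te_{\tau'}$. So $\tau'=\tau$ and $ta^{-1}\in A_\tau$. ∎

**Proposition 6.** *The $\bar\nu_i$ form a block system $\mathcal I$. There is a mass-preserving monoid isomorphism $S_{\mathcal I}\cong S$ that is the identity on $\Gamma$. If $i\ne j$ lie in the same block, then*
$$\alpha_{ij}^\vee(k^\times)\subset A_iA_j.\tag{9}$$

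*Proof.* **The $\nu_i$ are linearly independent.** By Lemma 5, joining a new ray to a face raises its dimension by exactly one. By induction, the smallest face containing a set of rays has the same linear span as those rays.

By strict convexity, a minimal linear relation would have the form $\sum_{I}a_i\nu_i=\sum_{I'}b_j\nu_j$, with positive coefficients and disjoint nonempty sets $I,I'$. The face generated by $I$ then contains every $\nu_j$ with $j\in I'$, so each such $\nu_j$ lies in the span of $I$. Minimality forces $|I'|=1$, and likewise $|I|=1$. This is impossible.

Faces thus correspond to sets $I$ of rays, and Lemma 5 gives
$$A_I=\prod_{i\in I}A_i.\tag{10}$$

**The $\nu_i$ form a block system.** This argument is familiar from the study of smooth and rationally smooth monoids; compare [R2].

A reflection permutes the independent vectors $\nu_i$ and fixes a hyperplane. So it acts on them trivially or as a transposition. Suppose the Weyl group $W'$ of an irreducible component acts nontrivially. The span of the $\nu_i$ then contains one coroot of that component, and by irreducibility it contains all of them.

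The span of these coroots is the direct sum, over the $W'$-orbits of rays, of the subspaces with coordinate sum zero. By irreducibility there is exactly one nontrivial orbit $o$. The group $W'$ acts faithfully and transitively on $o$ and is generated by transpositions, so it is the symmetric group of $o$. The coroots are therefore the vectors $(\nu_i-\nu_j)/d$, where $d=\langle\alpha_{ij},\nu_i\rangle$ is a positive integer.

Different components move disjoint sets of rays, since distinct commuting transpositions are disjoint. So the $\nu_i$ form a block system for $\tilde G$, and the $\bar\nu_i$ form one for $G$. As $\alpha_{ij}^\vee$ is a cocharacter of $T_{\{i,j\}}$, (9) follows from (10).

**The isomorphism.** Section 4 gives $\tilde f:H\to\tilde G$ lifting $f$, with $\epsilon_i\mapsto\nu_i$. The $\epsilon_i$ generate the cone of $N$, so (M4) extends $\tilde f$ to $N\to M$. The extension is conjugation-equivariant by density. Hence $gx\mapsto g\tilde f(x)$ is a monoid homomorphism $S_{\mathcal I}\to S$. It fixes $\Gamma$ and sends $e_I$ to $e_I$.

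On both sides, the $\Gamma\times\Gamma$-orbits are represented by the $e_I$, with $I$ taken modulo $W$. By (M2) and (M3), the stabilizer of $e_I$ is determined by root subgroups, which agree on the two sides, and by its stabilizer in $T(k)$.

For $S_{\mathcal I}$, this last group contains $\prod_{i\in I}A_i$ and is contained in $A_I$. By (10) it equals $A_I$. So the homomorphism is bijective, and by (8) it preserves masses. ∎

## 7. Completion of the classification

### Computing $\kappa$

Let $\mathrm{pr}:N_{n,d}(k)\to\mathrm{Mat}_n(k)$ be the projection, and let $\mathrm{pr}_!$ denote summation over its fibres. The projection is bijective on nonunits.

Extend a function $h$ on $H_{n,d}(k)$ by giving it the values of $(\mathrm{pr}_!h)^\sharp$ on the nonunits. The extension $h^\sharp$ is harmonic, because multiplication by a nonunit factors through $\mathrm{pr}$. This construction commutes with left and right translations. For a nonzero matrix coefficient $h$ of an irreducible $\pi_o$, put $\kappa_o(\pi_o)=\|h^\sharp\|^2/\|h\|^2$.

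**Lemma 7.** *If $\pi_o$ is nontrivial on $\{(I,a):a^d=1\}$, then $\kappa_o(\pi_o)=1$. Otherwise, choose an irreducible representation $\Pi$ of $GL_n(k)$ whose pullback contains $\pi_o$. Then*
$$\kappa_o(\pi_o)=1+\sum_{\xi^d=1}\big(q^{m(\Pi\otimes\xi\circ\det)}-1\big),\tag{11}$$
*where $\xi$ runs over characters of $k^\times$. For an irreducible representation $\pi$ of $\Gamma$ and any constituent $\boxtimes_o\pi_o$ of $\pi\circ f$,*
$$\kappa(\pi)=\prod_o\kappa_o(\pi_o).\tag{12}$$

*Proof.* In the first case $\mathrm{pr}_!h=0$.

In the second case $\|\mathrm{pr}_!h\|^2=\delta\|h\|^2$, where $\delta=\gcd(d,q-1)$ is also the number of characters $\xi$. By Clifford theory, $\mathrm{pr}_!h$ is a sum of matrix coefficients of the twists $\Pi\otimes\xi\circ\det$. Multiplication by $\xi\circ\det$ fixes $\mathrm{pr}_!h$, so its components along the distinct twists have equal norms. Now (6) gives (11).

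The product in (12) does not depend on the constituent, since all constituents are $\Gamma$-conjugate. Restrict a matrix coefficient of $\pi$ to a coset $g\Gamma_1$, translate it to $\Gamma_1$, and pull it back to $H(k)$. Apply the tensor product of the extensions above. This gives a $Z_0$-invariant harmonic function on $N(k)$ and multiplies the squared norm by $\prod_o\kappa_o(\pi_o)$.

View the result on $S_1$ and extend it by zero. It is harmonic on $S$, because every nonunit of $S$ is a unit times a nonunit of $S_1$. Translate back and sum over the cosets. The summands have disjoint supports, which proves (12). ∎

We need two special cases.

**(a)** If $n_o=2$ and $\pi_o$ is cuspidal, then $\kappa_o(\pi_o)=1$. Indeed, $m$ vanishes on cuspidal representations of $GL_2(k)$.

**(b)** If $\chi$ is a character of $T(k)$ and $\pi_o$ lies in the principal series of $\chi\circ f$, then
$$\kappa_o(\pi_o)=q^{\#\{i\in o\,:\,\chi(A_i)=1\}}.$$
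In the first case of Lemma 7, no $\chi(A_i)$ is trivial, so the formula holds. In the second, write $\chi\circ f$ as the pullback of $(\chi_1,\dots,\chi_n)$ and take $\Pi$ in the corresponding principal series. Then $\chi\circ\bar\nu_i=\chi_i^d$ and $m(\Pi\otimes\xi\circ\det)=\#\{i:\chi_i\xi=1\}$. By (9), $\chi_i^d=\chi_j^d=1$ implies $\chi_i=\chi_j$. So at most one summand of (11) is nonzero, and the formula follows.

### Proof of Theorem B(2)

**Step 1: $\Lambda$ is a block system.** Let $\pi_\chi$ be a constituent of the principal series of $\chi$. Comparing (5) with (12) and (b), we see that
$$\#\{\lambda\in\Lambda:\chi\circ\lambda=1\}-\#\{i:\chi(A_i)=1\}$$
is independent of $\chi$. Let $u_A$ denote the uniform probability measure on a subgroup $A$. By Fourier inversion on $T(k)$, the measure
$$\sum_{\lambda\in\Lambda}u_{\lambda(k^\times)}-\sum_iu_{A_i}$$
is supported at $1$.

All these subgroups are cyclic. If the multiplicities of some nontrivial subgroup in the two sums differed, evaluating at a generator of a maximal such subgroup would give a contradiction. Hence *the nontrivial groups $\lambda(k^\times)$ and the nontrivial groups $A_i$ agree as multisets.*

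By the bound on $q$, a root $\alpha$ is trivial on $\lambda(k^\times)$ exactly when $\langle\alpha,\lambda\rangle=0$. Fix an irreducible component, and suppose some weights are not orthogonal to it. The matching of multisets shows that:

- the component is used by a block of $\mathcal I$, so it has type $A_{n-1}$;
- there are at most $n$ such weights, counted with multiplicity;
- these weights are orthogonal to all other components.

The size of a nontrivial orbit of weights in type $A_{n-1}$ is a multinomial coefficient. It is at least $n$, with equality only for the partition $(n-1,1)$. So these weights form a single block, with multiplicity one. Weights orthogonal to every component are central. Thus $\Lambda$ is a block system.

**Step 2: each block is linear or quadratic.** Take a block of $\Lambda$ of type $(n,d)$ with $n\geq2$. Let $p^r$ be the exact power of $p$ dividing $d$.

A nonzero vector $v$ of weight $\lambda_1$ is a highest weight vector for the rank-one subgroup of the dual group with root $\alpha_{12}^\vee$. The divided powers of the raising and lowering operators satisfy
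$$E^{(p^r)}F^{(p^r)}v=\binom d{p^r}v\ne0.$$
So $\mu=\lambda_1-p^r\alpha_{12}^\vee$ is a weight of $\rho$.

If $d\ne p^r$, then $\mu$ lies strictly between $\lambda_1$ and $\lambda_2$, so it is not in the block. It is therefore orthogonal to the component. Pairing with $\alpha_{12}$ gives $d=2p^r$, so $p$ is odd. If $n\geq3$, pairing with $\alpha_{13}$ would give $d=p^r$. Hence $n=2$.

**Step 3: the parity condition.** Let $\lambda^\pm=\mu\pm p^r\alpha^\vee$ be a quadratic block of $\Lambda$. Let $o=\{1,2\}$ be the block of $\mathcal I$ on the same component. By Step 1, $A_1$ and $A_2$ are the groups $\lambda^\pm(k^\times)$. All other weights of $\rho$ take values in $T^\alpha=\ker\alpha$.

Suppose $\mu(k^\times)$ has even order, and choose $\chi$ with $\chi\circ\mu=\eta$. There are two cases.

*Case 1: $\chi(\alpha^\vee(-1))=\eta(-1)$.* We have $\alpha^\vee(t)\in T^\alpha$ exactly when $t=\pm1$. So $\chi|_{T^\alpha(k)}$ extends to a character $\theta$ of $T(k)$ with $\theta\circ\alpha^\vee=\eta$. Then $\theta\circ\lambda^\pm=1$, so $\theta$ is trivial on $A_1A_2$. This contradicts (9).

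*Case 2: $\chi(\alpha^\vee(-1))=-\eta(-1)$.* Then $\chi\circ\lambda^\pm\neq1$. Let $L$ be the Levi subgroup with roots $\pm\alpha$, let $\iota:SL_2\to L$ be the root homomorphism, and let $T'\subset L$ be a nonsplit maximal torus.

The quadratic character $\eta'$ of the norm-one subgroup of $\mathbb F_{q^2}^\times$ satisfies $\eta'(-1)=-\eta(-1)$. So $\chi|_{T^\alpha(k)}$ extends to a character $\theta$ of $T'(k)$ with $\theta\circ\iota=\eta'$. On $T'$, the weights $\lambda^\pm$ form one Frobenius orbit $O$, and
$$\theta_O(u)=\eta(u^{1+q})\,\eta'(u^{1-q})^{p^r}=1,$$
because both factors equal the quadratic character of $\mathbb F_{q^2}^\times$.

Since $\eta'\neq1$, the character $-R_{T'}^L(\theta)$ is that of a cuspidal representation, possibly reducible. Let $\pi$ be a constituent of its Harish-Chandra induction to $\Gamma$. The remaining weights contribute equally to $m(\pi)$ and $m(\pi_\chi)$, so $m(\pi)=m(\pi_\chi)+2$. By (5),
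$$\kappa(\pi)=q^2\kappa(\pi_\chi).$$

On the other hand, the diagonal torus of each $H_{o'}$ with $o'\neq o$ maps into $T^\alpha$. By Frobenius reciprocity, $\pi\circ f$ has a constituent in which $\pi_o$ is cuspidal and every other $\pi_{o'}$ lies in the principal series of $\chi\circ f$. Then (12), (a) and (b) give $\kappa(\pi)=\kappa(\pi_\chi)$, a contradiction. ∎

### Proof of Corollary D

**(1)** Sections 5 and 6, Lemma 7, (a) and (b) need no bound on $q$. Suppose an extension exists. Let $\pi_1$ be the principal series of $\chi=(1,\eta)$. Let $\pi_2$ be cuspidal with central character $\eta$. Such a $\pi_2$ exists, because $\eta$ has $q+1$ extensions to $\mathbb F_{q^2}^\times$ and at most two of them are Frobenius-invariant.

For the weights $(2,0),(1,1),(0,2)$ we have $m(\pi_1)=2$ and $m(\pi_2)=0$. So (5) requires $\kappa(\pi_1)/\kappa(\pi_2)=q^2$.

Central blocks of $\mathcal I$ contribute equally to $\kappa(\pi_1)$ and $\kappa(\pi_2)$. The noncentral block, if there is one, contributes $1$ to $\kappa(\pi_2)$ by (a). It contributes at most $q$ to $\kappa(\pi_1)$ by (b) and (9), since $\chi\circ\alpha^\vee\ne1$. The ratio is therefore at most $q$, a contradiction.

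**(2)** For $n\le1$ the weights form a linear block. For $n\ge3$ there are at least four noncentral weights, so $\Lambda$ is not a block system. For $n=2$ there is a central block and a quadratic block with midpoint $(j+1,j+1)$. Apply Theorem B.

**(3)** For necessity, apply Theorem B(2) over large extensions $k'$ that split $\tilde G$. If $p$ is odd and $\mu\neq0$, then $\mu(k'^\times)$ has even order once $|k'|-1$ is divisible by a large enough power of $2$. So all midpoints vanish.

For sufficiency, choose $T$ inside a rational Borel subgroup. Frobenius permutes the blocks. Let $k_o$ be the field of definition of the block $o$. Its dominant element is defined over $k_o$. Its simple factor is split over $k_o$, because for $n\geq3$ the diagram automorphism does not fix that dominant element. So $H_o\to G$ is defined over $k_o$.

The Galois conjugates of these homomorphisms have commuting images. Hence $f$ descends to $\prod\mathrm{Res}_{k_o/k}H_o\to G$, with one factor for each Frobenius orbit of blocks, and $N$ and $\mathcal G_\Lambda$ descend with it. The proof in Section 4 now applies with $(k_o,\psi\circ\mathrm{Tr}_{k_o/k})$ in each factor. Since the midpoints vanish, $Z_0$ contains all scalars of each quadratic block. This remains true over every finite extension of $k$. ∎
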